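\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\rec}{\rho_{\rm rec}}

\begin{document}
\title{Missing level statistics with an unknown loss mechanism in spectra with partially violated time-reversal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Missing level statistics is used to infer from an incomplete spectrum the fraction $\Phi$ of identified levels and the strength $\xi$ of time-reversal invariance violation (TIV). The available expressions assume that levels are lost independently, which fails when resonances overlap. We remove this assumption for the whole transition from orthogonal to unitary symmetry and allow levels to be lost, merged or shifted by any rule of finite range. We derive the long-range behavior of the two-point function, number variance, rigidity and form factor, with errors that are uniform in $\xi$. The coefficient $\Phi^2$ of the known expressions is replaced by the squared derivative of the recorded level density with respect to the true one. As a consequence, unresolved levels can imitate TIV. We then prove that the full statistics of the recorded levels nevertheless determine $\Phi$ and $\xi$ uniquely, even if both the rule and the true level density are unknown. This requires only that isolated levels can be detected and that the recorded correlations retain an inverse-square tail, which is generically the case.
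\end{abstract}
\maketitle

\section{Introduction}
According to the Bohigas-Giannoni-Schmit conjecture~\cite{BGS}, the levels of a typical classically chaotic system fluctuate like those of the Gaussian orthogonal ensemble (GOE) if it is time-reversal invariant, and like those of the Gaussian unitary ensemble (GUE) if it is not. Partial time-reversal invariance violation (TIV) is described by the ensemble of Pandey and Mehta~\cite{PM,Mehta}, in which a parameter $\xi$ leads from the GOE at $\xi=0$ to the GUE at $\xi=\infty$. For complete spectra this transition has been studied in detail, both semiclassically~\cite{BGOS} and probabilistically~\cite{Campbell}.

Measured spectra are seldom complete. Bohigas and Pato~\cite{BP} treated the case where each level is identified independently with probability $\Phi$. Their approach was extended to the power spectrum in Ref.~\cite{Molina}, and its accuracy as an estimator of $\Phi$ was examined in Ref.~\cite{Casal}. Bia{\l}ous, Dietz and Sirko~\cite{BDS} carried it over to partial TIV and compared it with a microwave resonator. In particular, they expressed the number variance of the incomplete spectrum through that of the complete one,
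\be
\sigma^2(L)=(1-\Phi)L+\Phi^2\,\Sigma^2(L/\Phi;\xi),\label{old}
\ee
and concluded that such measures fix both $\Phi$ and $\xi$. However, a resonance is often missed because another one is nearby. Reference~\cite{BDS} attributes its deviations at small spacings to this effect. In Ref.~\cite{Law} the effect was so strong that the analytical expressions had to be replaced by simulations, and a recent review~\cite{Review} still lists formulas for independent losses only. Dependent deletion of points is familiar in spatial statistics as Mat\'ern thinning~\cite{Matern}, and identifiability under imperfect detection has been studied for Poisson processes~\cite{Collins}. These works do not cover the long-range correlations of random matrices.

In this article we ask what replaces Eq.~(\ref{old}) when the losses depend on the neighboring levels, and whether $\Phi$ and $\xi$ are still determined when this dependence is not known. Section~\ref{Model} defines the spectrum and its detection. Section~\ref{Fluct} answers the first question (Theorem~1) and treats finite resolution explicitly. Section~\ref{Ident} answers the second (Theorem~2), and Sec.~\ref{Concl} discusses the scope of the results.

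\section{Model of the spectrum and its detection\label{Model}}
We keep the true level density $\rho$ as a variable. Let $q=\pi\rho$, $0\le t\le\infty$ and $w(k)=ke^{tk^2}$. In the bulk of the Pandey-Mehta ensemble the levels form a stationary point process with correlation functions~\cite{PM,Mehta}
\be
\rho_n(x_1,\dots,x_n)=\Pf\big[\mathcal K(x_i-x_j)\big]_{i,j=1}^n,\qquad
\mathcal K=\begin{pmatrix}D&S\\-S&-J\end{pmatrix},\label{pf}
\ee
\be
S(r)=\frac{\sin qr}{\pi r},\qquad
D(r)=\frac1\pi\int_0^q w(k)\sin kr\,dk,\qquad
J(r)=\frac1\pi\int_q^\infty\frac{\sin kr}{w(k)}\,dk .\label{SDJ}
\ee
For $t=\infty$ one sets $D=J=0$. The TIV parameter of Ref.~\cite{BDS} is $\xi=\rho\sqrt{t/2}$, and at $\rho=1$ the two-point cluster function is $Y_2=S^2-DJ$. Derivatives with respect to $\rho$ are always taken at fixed $t$.

Each term of the Pfaffian contains equally many factors $D$ and $J$. Hence $\rho_n$ is unchanged if $D$ is divided and $J$ is multiplied by the same constant. For finite $t$,
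\be
J(r)=\frac12\erf\frac{r}{2\sqrt t}-\frac1\pi\int_0^q\frac{\sin kr}{w(k)}\,dk,\label{erf}
\ee
where the error function becomes the sign of $r$ at $t=0$. Thus $\rho_n$ is an entire function of $\rho$. For $\rho\to0$ we have $S=\rho+O(\rho^3)$ and $D=\pi^2\rho^3r/3+O(\rho^5)$, so that
\be
\rho_2(0,r)=\frac{\pi^2}{6}\rho^3\,r\erf\frac{r}{2\sqrt t}+O(\rho^4),\qquad \rho_n=O(\rho^4)\quad(n\ge3).\label{low}
\ee
Indeed, a term of $\rho_n$ with $j$ factors $D$ is $O(\rho^{n+j})$, and for $n=3$ the terms without $D$ add up to $\det[S(x_i-x_j)]=O(\rho^5)$. For $t=\infty$ the $\rho^3$ term in Eq.~(\ref{low}) is absent.

To model the detection we attach to each level a random mark, for example a resonance strength. The marks are identically distributed and independent of each other and of the levels. A \emph{detection rule of range $R$} inspects the marks and relative positions of all levels within distance $R$ of a level $x$, including $x$ itself. It then either discards $x$ or records it at $x+d$ with $|d|\le R$. The rule is the same for all levels and is otherwise arbitrary. Examples are independent losses, the removal of levels with a close neighbor proposed in Ref.~\cite{BDS}, the masking of a weak resonance by a strong one, and the replacement of a close pair by its centroid. Let $p_0$ be the probability that a level without neighbors within $R$ is recorded, and let $\rec(\rho)$ be the density of recorded levels for the given rule and $t$. We assume $\rec>0$ at the actual density and define
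\be
\Phi=\frac{\rec}{\rho},\qquad A=\frac{\partial\rec}{\partial\rho}.\label{defA}
\ee
Independent losses give $A=\Phi$.

All quantities that we need can be expanded in the $\rho_n$. A \emph{local observable} $F$ is a family of real measures $\mu^F_n$ on $[-\ell,\ell]^n$, $\ell\ge1$, with total variations at most $c^{n+1}/n!$ for some constant $c$. Its mean, and its covariance with a second observable $G$ at distance $r>2\ell$, are
\be
\langle F\rangle=\sum_{n\ge0}\int\rho_n\,d\mu_n^F,\qquad
C_{FG}(r)=\sum_{n,m\ge1}\iint\big[\rho_{n+m}(x+r,y)-\rho_n(x)\rho_m(y)\big]\,d\mu^F_n(x)\,d\mu^G_m(y).\label{obs}
\ee
By Hadamard's inequality, a Pfaffian of order $2n$ with entries bounded by $c$ is at most $(c\sqrt{2n})^n$. The series therefore converge absolutely, and $\langle F\rangle$ is entire in $\rho$.

Two kinds of observables occur. First, let $F(X)$ be a function of the set $X$ of levels in $[-\ell,\ell]$ that grows at most exponentially with $|X|$. Inclusion-exclusion gives
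\be
F(X)=\sum_{Y\subset X}\tilde F(Y),\qquad \tilde F(Y)=\sum_{Z\subset Y}(-1)^{|Y|-|Z|}F(Z).\label{moeb}
\ee
With $d\mu_n^F=\tilde F\,d^nx/n!$, Eq.~(\ref{obs}) is then the usual mean and covariance. After averaging over the marks, this includes all such functions of the \emph{recorded} levels in a bounded window, because distant windows involve different marks. Second, the density of recorded levels at a point is a local observable with $\ell=\max(1,2R)$. To see this, apply Eq.~(\ref{moeb}) to the probability that a level is recorded with a given shift, regarded as a function of its neighbors, and measure all positions from the recorded one. Then $\langle F\rangle=\rec$, and $C_{FF}(r)+\rec^2$ is the two-level correlation function of the recorded spectrum for $r>2\ell$.

\section{Fluctuation properties of incomplete spectra with dependent losses\label{Fluct}}
Electrostatic and hydrodynamic arguments~\cite{Jancovici,Haldane} suggest that a local quantity feels distant fluctuations mainly through the level density. The following theorem makes this exact along the entire transition. We introduce the length $\gamma=2tq$, which equals $4\pi\xi^2$ at $\rho=1$.

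\medskip\noindent\textbf{Theorem 1.} \emph{Let $F,G$ be local observables and $A_F=\partial_\rho\langle F\rangle$. There are complex amplitudes $B_F,B_G$ such that, for $r\ge4\ell$,}
\be
C_{FG}(r)=-\frac{A_FA_G}{2\pi^2}\left[\frac1{r^2}-\Re\frac1{(\gamma+ir)^2}\right]
+\frac{1}{2\pi^2}\left[\frac1{r^2}-\frac1{r^2+\gamma^2}\right]\Re\big(B_F\bar B_Ge^{2iqr}\big)+O(r^{-3}).\label{thm1}
\ee
\emph{The amplitudes and the constant in the error term have bounds that depend only on $\rho$, $\ell$ and $c$. In particular they are uniform in $t\in[0,\infty]$.}

\medskip\noindent\emph{Proof.} We first estimate the kernel. Divide $D$ and multiply $J$ by $w(q)$. Then
\be
\pi D=\Im\int_0^q\frac kq\,e^{\psi_+}dk,\qquad \pi J=\Im\int_q^\infty\frac qk\,e^{\psi_-}dk,\qquad\psi_\pm=\pm t(k^2-q^2)+ikr .
\ee
Taking absolute values gives $\pi|D|\le\min(q,2/\gamma)$ and $\pi|J|\le1/\gamma$. Together with Eq.~(\ref{erf}) for $\gamma\le1$, this shows that
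\be
D(r),\,J(r)=O\big((1+\gamma)^{-1}\big)\qquad(|r|\le2\ell).\label{small}
\ee
For large $r$ we use $|\psi'_\pm|\ge\max(r,2tk)$. One integration by parts produces the boundary terms $e^{iqr}/(\gamma\pm ir)$. For $D$ the remainder is $-(ir/q)\int_0^qe^{\psi_+}(\psi_+')^{-2}dk$. A second integration by parts bounds it by $2/(qr^2)+6/(q^2r^3)$, since $t\int_0^q|e^{\psi_+}|dk\le1/q$. For $J$ the second integration by parts leaves a boundary term $O(r^{-2})$ and an integrand $O(k^{-3}r^{-2})$, since each derivative of $1/k$ or $1/\psi_-'$ contributes a factor $O(1/k)$. Hence, uniformly in $t$ and $|u|\le2\ell$,
\be
\mathcal K(r+u)=\frac1\pi\Im\big[e^{iq(r+u)}T\big]+O(r^{-2}),\qquad
T=\begin{pmatrix}(\gamma+ir)^{-1}&r^{-1}\\-r^{-1}&-(\gamma-ir)^{-1}\end{pmatrix}.\label{T}
\ee

Next we expand the Pfaffian. The matrix belonging to $\rho_{n+m}(x+r,y)$ has diagonal blocks $\sP=[\mathcal K(x_i-x_j)]$ and $\sQ=[\mathcal K(y_i-y_j)]$, and off-diagonal block $\sW=[\mathcal K(r+x_i-y_j)]$. Write $\sP^\#=\sP^{-1}\Pf\sP$, which is a polynomial in the entries of $\sP$. The Schur complement formula gives $\rho_{n+m}=\Pf\sP\,\Pf(\sQ+\sW^T\sP^{-1}\sW)$, and therefore
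\be
\rho_{n+m}-\rho_n\rho_m=\tfrac12\tr\big(\sQ^\#\sW^T\sP^\#\sW\big)+O(r^{-4}).\label{second}
\ee
To bound the remainder, replace $\sW$ by $\zeta\sW$. The Pfaffian is an even polynomial in $\zeta$ that obeys Hadamard's bound for $|\zeta|\le r$, so Cauchy's estimate applies. Here and below the error constants are at most $c_1^{n+m}(n+m)^{(n+m)/2}$, with $c_1$ depending only on $\rho$ and $\ell$. They are thus summable in Eq.~(\ref{obs}).

Let $U$ be the $2n\times2$ matrix whose $i$th block is $e^{iqx_i}$ times the unit matrix, and define $U'$ in the same way from $y$. Then $\sW=\pi^{-1}\Im[e^{iqr}UTU'^\dagger]+O(r^{-2})$. Put
\be
a=U^T\sP^\#\bar U,\qquad U^T\sP^\#U=-b\,\epsilon,\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\ee
and define $a',b'$ from $\sQ$ and $U'$. Since $\sP^\#$ is real and antisymmetric, the number $b$ is well defined and $a$ is anti-Hermitian. Using $T^T\epsilon T=\epsilon\det T$, Eq.~(\ref{second}) becomes
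\be
\rho_{n+m}-\rho_n\rho_m=\frac1{4\pi^2}\Re\tr\big(a'T^Ta\bar T\big)+\frac{\det T}{2\pi^2}\Re\big(b\bar b'e^{2iqr}\big)+O(r^{-3}).\label{ab}
\ee
As $\det T=r^{-2}-(r^2+\gamma^2)^{-1}$, the second term yields the oscillating term of Eq.~(\ref{thm1}), with $B_F=\sum_n\int b\,d\mu_n^F$.

It remains to relate $a$ to $\alpha=\partial_\rho\rho_n$. Let $t<\infty$ and $v=(1,i)^T$. Differentiating Eq.~(\ref{SDJ}) first and rescaling by $w(q)$ afterwards gives
\be
\partial_\rho\mathcal K(r)=\begin{pmatrix}\sin qr&\cos qr\\-\cos qr&\sin qr\end{pmatrix}=\Im\big[e^{iqr}\bar vv^T\big].
\ee
From $\alpha=\frac12\tr(\sP^\#\partial_\rho\sP)$ we obtain $v^\dagger av=-2i\alpha$. Since $v^\dagger\epsilon v=2i$, this means
\be
a=-\alpha\epsilon+\eta,\qquad v^\dagger\eta v=0.\label{eta}
\ee
Now multiply both $D$ and $J$ in $\sP$ by $\zeta$. By Eq.~(\ref{small}) the resulting polynomial $a(\zeta)$ obeys Hadamard's bound for $|\zeta|\le2(1+\gamma)$, so $a-a(0)=O((1+\gamma)^{-1})$. At $\zeta=0$ we have $\sP^\#=-\mathrm{adj}[S(x_i-x_j)]\otimes\epsilon$, and $a(0)$ is a multiple of $\epsilon$. Applying $v^\dagger(\cdot)v$ to $a-a(0)$ then shows that $\eta=O((1+\gamma)^{-1})$. For $t=\infty$, differentiating $\det[S(x_i-x_j)]$ gives Eq.~(\ref{eta}) with $\eta=0$.

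Finally, decompose $T=-i\bar vv^T/r+T_1$. Then $T_1=O(1/r)$ and also $T_1=O(\gamma/r^2)$. Consider a term of the trace in Eq.~(\ref{ab}) that contains $\eta$ or $\eta'$. If it has no factor $T_1$, it is proportional to $v^\dagger\eta v$ or $v^\dagger\eta'v$ and vanishes. Otherwise it is $O\big(\gamma(1+\gamma)^{-1}r^{-3}\big)$. The only remaining term is
\be
\alpha\alpha'\tr\big(\epsilon T^T\epsilon\bar T\big)=-2\alpha\alpha'\left[r^{-2}-\Re(\gamma+ir)^{-2}\right].
\ee
Summing over $n$ and $m$ in Eq.~(\ref{obs}) completes the proof. $\square$

\medskip
We now set $\rho=1$ and apply the theorem to the density of recorded levels, for which $A_F=A$. Let $\Gamma(dr)$ be its covariance measure, including the self-correlation at $r=0$. Let $\Gamma_0(dr)=[\delta(r)-Y_2(r)]dr$ be that of the complete spectrum, for which $A=B=1$. We define the compressibility $\chi$ by $\int\Gamma=\Phi\chi$. Note that $\int\Gamma_0=0$, because $\int S^2=1$ and the Fourier transforms of $D$ and $J$ have disjoint supports.

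After rescaling the recorded levels to unit mean spacing, their number variance, rigidity and form factor are
\begin{align}
\sigma^2(L)&=\chi L+A^2\,\Sigma^2(L/\Phi;\xi)+c_0+O(1/L),\label{var}\\
\delta_3(L)&=\chi\frac L{15}+A^2\Delta_3(L/\Phi;\xi)+\frac{c_0}2+O(\ln L/L),\label{rig}\\
k(\tau)&=\chi+A^2\tau\left(1+e^{-8\pi^2\xi^2\Phi\tau}\right)+O\big(\tau^2\ln(1/\tau)\big),\label{ff}
\end{align}
for $L\ge2$ and $0<\tau\le1/2$, with a constant $c_0$. The errors are uniform in $\xi$ and over all rules of range $R$. Independent losses correspond to $\chi=1-\Phi$, $A=\Phi$ and $c_0=0$, and Eq.~(\ref{var}) then reduces to Eq.~(\ref{old}).

To derive these expressions, consider the even measure $\Omega=\Gamma-A^2\Gamma_0$. Its total variation on $|r|\le4\ell$ is bounded, since the number of recorded levels in a window is at most the number of true levels in a wider one. For $r>4\ell$ the smooth terms of Eq.~(\ref{thm1}) cancel, and $\Omega$ has the density
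\be
(|B|^2-A^2)\,h(r)\cos2\pi r+O(r^{-3}),\qquad h(r)=\frac1{2\pi^2}\left[\frac1{r^2}-\frac1{r^2+\gamma^2}\right].
\ee
Here $h^{(j)}=O(r^{-2-j})$ uniformly in $\gamma$. With $x=L/\Phi$,
\be
\sigma^2(L)=\int(x-|r|)_+\,\Gamma(dr)=A^2\Sigma^2(x;\xi)+\Phi\chi x-\int\min(x,|r|)\,\Omega(dr).
\ee
Integrating the oscillating part by parts shows that the last integral tends to a limit $-c_0$ with error $O(1/x)$. This proves Eq.~(\ref{var}). Equation~(\ref{rig}) follows from the standard relation $\delta_3(L)=2L^{-4}\int_0^L(L^3-2L^2r+r^3)\sigma^2(r)dr$~\cite{Mehta}.

For the form factor we use $k(\tau)=\chi+\Phi^{-1}\int(\cos2\pi\tau'r-1)\,\Gamma(dr)$ with $\tau'=\Phi\tau$. The smooth term of Eq.~(\ref{thm1}), extended to all $r$, contributes $A^2\tau'(1+e^{-2\pi\gamma\tau'})$ to the integral. Correcting for $|r|\le4\ell$ costs $O(\tau'^2)$, and the remainder $O(r^{-3})$ gives $O(\tau'^2\ln(1/\tau'))$. The oscillating term gives a second difference, with step $\tau'$, of $\int_{4\ell}^\infty h(r)\cos2\pi\nu r\,dr$ at $\nu=1$. Three integrations by parts show that this function has a bounded second derivative for $1/2\le\nu\le3/2$, so its contribution is $O(\tau'^2)$. This proves Eq.~(\ref{ff}).

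The power spectrum of the fluctuating counting function is $k(\tau)/(2\pi\tau)^2$. Its $\tau^{-2}$ term therefore measures $\chi$, and its $\tau^{-1}$ term measures $A^2$. For the discrete $\delta_q$ statistic the corresponding form-factor relation is only approximate~\cite{Riser,FW}, and we make no claim about that statistic.

As an explicit case we consider a finite resolution $\delta$. Each level is visible independently with probability $p$. A visible level is recorded unless another visible level lies less than $\delta$ below it, so that each cluster yields one entry. The recorded correlation functions $g_n$ vanish if two arguments are closer than $\delta$. Otherwise we must require that no visible level lies in $\mathcal I=\bigcup_j(y_j-\delta,y_j)$, and inclusion-exclusion gives the convergent series
\be
g_n(y)=p^n\sum_{m\ge0}\frac{(-p)^m}{m!}\int_{\mathcal I^m}\rho_{n+m}(y,u)\,d^mu .\label{gn}
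\ee
The probability of finding no recorded level in an interval of length $x$, and the nearest-neighbor spacing distribution, follow by the usual relations,
\be
E(x)=\sum_{0\le n\le1+x/\delta}\frac{(-1)^n}{n!}\int_{[0,x]^n}g_n\,d^ny,\qquad p_{\rm rec}(s)=\frac{d^2}{ds^2}E(s/\Phi).\label{ps}
\ee
These formulas are exact for all $p$, $\delta$ and $\xi$. At $\delta=0$ they give the distribution that Ref.~\cite{BDS} approximates by $2\times2$ matrices and fitted curves. The coefficients in Eqs.~(\ref{var})--(\ref{ff}) are
\be
\Phi=g_1,\qquad\chi=1+\frac1\Phi\int\big[g_2(0,r)-\Phi^2\big]dr,\qquad A=\left(1+\delta\,\partial_\delta+\xi\,\partial_\xi\right)\Phi .
\ee
The last identity follows from the scaling relation $\rec(\rho)=\rho\,\Phi(\rho\delta,\rho\xi)$.

For $p=1$ and the pure GOE or GUE, with spacing distribution $P(s)$ and cumulative distribution $I(s)$, this reduces to
\be
\Phi=1-I(\delta),\qquad A=\Phi-\delta P(\delta).\label{pure}
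\ee
For small $\delta$ one finds $1-A\simeq3(1-\Phi)$ for the GOE and $1-A\simeq4(1-\Phi)$ for the GUE, in contrast to $1-A=1-\Phi$ for independent losses. Moreover, $A=\partial_\delta(\delta\Phi)$ must change sign, because $\delta\Phi\to0$ for large $\delta$. Hence there is a resolution at which $A^2=\Phi^2/2$. A GOE spectrum then has exactly the logarithmic term in $\sigma^2(L)$ that Eq.~(\ref{old}) assigns to the GUE. As an estimate, the Wigner surmise gives $A/\Phi=1+2\ln\Phi$ and places this point at $\Phi\approx0.86$. Thus, if overlap is the main cause of the losses, Eq.~(\ref{old}) can indicate TIV where there is none, already at experimentally typical values of $\Phi$. This does not affect values of $\xi$ obtained from scattering data, as in Ref.~\cite{BDS}.

\section{Determination of $\Phi$ and $\xi$ for an unknown detection rule\label{Ident}}
The exponential in Eq.~(\ref{ff}) does not depend on the rule except through $\Phi$. However, it stands out from the error term only when $\gamma$ is large. We now show that the higher correlations fix $\Phi$ and $\xi$ for any strength of TIV. The idea is that Eq.~(\ref{thm1}) turns correlations measured at one density into derivatives with respect to the density. Iterating this, we can continue the recorded statistics analytically to $\rho=0$, where the rule acts on isolated levels only.

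Let $\mathcal A$ be the set of real functions of the recorded levels in some bounded window that grow at most exponentially with the number of these levels. It is closed under products and under translations $F\mapsto F_r$. Fix a smooth function $\varphi$ with support in $(1,2)$ and unit integral, and define
\be
\Lambda_L(F,G)=\int r^2\,C_{FG}(r)\,\varphi(r/L)\,\frac{dr}L .
\ee
Let $\beta=1$ for finite $t$ and $\beta=2$ for $t=\infty$. By Theorem~1,
\be
\Lambda(F,G)=\lim_{L\to\infty}\Lambda_L(F,G)=-\frac{A_FA_G}{\beta\pi^2}.\label{Lam}
\ee
We say that the recorded spectrum has an \emph{inverse-square tail} if $\Lambda(H,H)\neq0$ for some $H\in\mathcal A$. This is a property of the recorded statistics alone.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider two spectra with densities $\rho^{(1)},\rho^{(2)}>0$ and TIV parameters $\xi^{(1)},\xi^{(2)}\in[0,\infty]$. Let them be observed with two arbitrary detection rules of finite range, each with $p_0>0$. If the two recorded spectra have the same distribution, and this distribution has an inverse-square tail, then}
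\be
\rho^{(1)}=\rho^{(2)},\qquad\Phi^{(1)}=\Phi^{(2)},\qquad\xi^{(1)}=\xi^{(2)} .
\ee

The proof requires that Eq.~(\ref{Lam}) may be differentiated.

\medskip\noindent\textbf{Lemma.} \emph{For fixed $t$ and $\rho>0$, the limit in Eq.~(\ref{Lam}) commutes with derivatives of any order with respect to $\rho$.}

\medskip\noindent\emph{Proof.} By the Arzel\`a-Ascoli theorem it suffices to bound each derivative of $\Lambda_L$ uniformly in $L$, for $q$ in a compact interval $[q_1,q_2]$ with $q_1>0$. Choose a smooth function $\theta$ with $\theta(k)+\theta(-k)=1$ that vanishes for $k\le-q_1$. Then both $\pi D$ and $\pi J$ in Eq.~(\ref{SDJ}) have the form
\be
\Im\Big[e^{iqr}\int_0^\infty f(\kappa)e^{\mp i\kappa r}d\kappa\Big],
\ee
with $f(\kappa)=(\theta w)(q-\kappa)$ and $f(\kappa)=1/w(q+\kappa)$, respectively. These functions satisfy $f^{(j)}=O((1+\kappa)^{-1-j})$ for all $j$. For any such $f$, one integration by parts shows that the integral is $O(1/r)$. The operators $\partial_q$ and $r\partial_r$ act on the integral by $f\mapsto\partial_qf$ and $f\mapsto-(\kappa f)'$, and both preserve these estimates. Including the explicit function $S$, we obtain
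\be
\mathcal K(r+u)=e^{iqr}T_++e^{-iqr}T_-,\qquad(r\partial_r)^i\partial_q^{\,l}\,T_\pm=O(1/r),
\ee
for all $i,l$ and $|u|\le2\ell$.

Insert this into the block $\sW$ and treat $e^{iqr}$ as an independent variable on the unit circle. Differentiating the Pfaffian a fixed number of times changes Hadamard's bound by at most a factor exponential in $n+m$. The Cauchy estimate used for Eq.~(\ref{second}) therefore gives
\be
C_{FG}(r)=\sum_{j\in\mathbb Z}e^{2ijqr}c_j(r,q),\qquad(r\partial_r)^i\partial_q^{\,l}c_j=O(r^{-2}).
\ee
The constants decrease faster than any power of $|j|$, because only terms with $n+m\ge|j|$ contribute to $c_j$. In a derivative of $\Lambda_L$, the only growing factors are powers $(2ijr)^l$ with $j\ne0$, which come from the exponential. Integrating by parts $l$ times in $r$ supplies the compensating factor $L^{-l}$. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} In model $i=1,2$ keep $t$ and the rule fixed, and vary the density as
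\be
\rho=\rho^{(i)}+\varsigma_i\sqrt{\beta_i}\,z,\qquad\varsigma_i=\pm1 .\label{param}
\ee
For $F\in\mathcal A$ the mean $\langle F\rangle$ becomes an entire function $f_F^{(i)}(z)$. In both models Eq.~(\ref{Lam}) now reads
\be
-\pi^2\Lambda(F,G)=f_F'(z)\,f_G'(z).\label{prod}
\ee
Choose $H$ with $\Lambda(H,H)\ne0$ at $z=0$, and choose the signs $\varsigma_i$ so that $f_H'(0)>0$ in both models.

We claim that, for every $k$ and every $F\in\mathcal A$, the Taylor coefficients of $f_F^{(1)}$ and $f_F^{(2)}$ at $z=0$ agree up to order $k$. For $k=0$ this is the hypothesis. Assume it for some $k$. Since $F_rH\in\mathcal A$, the covariances $C_{FH}(r)=\langle F_rH\rangle-\langle F\rangle\langle H\rangle$ of the two models agree to order $k$ for all large $r$. By the Lemma and Eq.~(\ref{prod}), so do the products $f_F'f_H'$, and in particular $(f_H')^2$. Because $f_H'(0)>0$, we may take the square root and then divide by it. Thus the derivatives $f_F'$ agree to order $k$, and the functions $f_F$ agree to order $k+1$. This proves the claim. As the functions are entire,
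\be
f_F^{(1)}(z)=f_F^{(2)}(z)\qquad\text{for all }z\text{ and all }F\in\mathcal A .\label{all}
\ee

Let $N$ be the number of recorded levels in $[0,1]$. Its mean is nonnegative for $\rho\ge0$. Near $\rho=0$ it equals $p_0\rho+O(\rho^2)$, so its analytic continuation is negative for small negative $\rho$. The largest real interval around $z=0$ on which $f_N\ge0$ is therefore exactly the half-line on which the density in Eq.~(\ref{param}) is nonnegative. By Eq.~(\ref{all}) this half-line is the same in both models. Hence $\varsigma_1=\varsigma_2$ and $\rho^{(1)}/\sqrt{\beta_1}=\rho^{(2)}/\sqrt{\beta_2}$, and both densities vanish at the same point $z_0$.

Now take $F=NN_r$ with large $r$. In Eq.~(\ref{moeb}), sets of fewer than two levels do not contribute, and the two levels of a contributing pair are isolated from each other. Let $u(x)$ be the probability that an isolated level at $x$ is recorded in $[0,1]$, so that $\int u=p_0$. Equations~(\ref{obs}) and~(\ref{low}) give
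\be
\langle NN_r\rangle=\frac{\pi^2}6p_0^2\rho^3\;\mathbb E\Big[(r+V)\erf\frac{r+V}{2\sqrt t}\Big]+O(\rho^4),\label{pair}
\ee
where $V$ is the difference of two independent variables with density $u/p_0$. It is bounded and has mean zero. Thus $f_{NN_r}$ vanishes at $z_0$ to order exactly three if $t<\infty$, and to order at least four if $t=\infty$. It follows that $\beta_1=\beta_2$. Consequently $\rho^{(1)}=\rho^{(2)}$ and $\Phi^{(1)}=\Phi^{(2)}$, and the slope of $f_N$ at $z_0$ shows that the two values of $p_0$ agree.

If $\beta_1=2$, both spectra belong to the GUE. Otherwise Eq.~(\ref{pair}) shows that
\be
\mathcal G(r)=\mathbb E\Big[(r+V)\erfc\frac{r+V}{2\sqrt t}\Big]
\ee
is the same in both models for all large $r$. It vanishes there if and only if $t=0$. For $t>0$ the boundedness of $V$ implies $-r^{-2}\ln\mathcal G(r)\to1/(4t)$. Hence $t$, and with it $\xi=\rho\sqrt{t/2}$, is the same in both models. $\square$

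\medskip
By Theorem~1 all covariances decay, so averages along a single infinitely long sequence converge almost surely to the means $\langle F\rangle$. One such sequence therefore determines $\Phi$ and $\xi$, without recourse to Weyl's law.

The tail condition is weak. It holds whenever $A\neq0$, as the choice $H=N$ shows. Since $A$ is entire in $\rho$ and equals $p_0>0$ at $\rho=0$, the condition can fail, for a given rule and $t$, only at isolated densities. It also holds for every rule that loses sufficiently few levels. Indeed, take the actual density to be one and let $\lambda(\rho)=\rho-\rec(\rho)\ge0$. By Eq.~(\ref{obs}) and Hadamard's bound, $|\lambda''|\le M$ on $[0,1]$, with a constant $M\ge1$ that depends only on $R$ and $\xi$. Taylor's formula applied to $\lambda(1-1/M)\ge0$ then gives $A\ge\frac12-M(1-\Phi)$.

\section{Conclusions\label{Concl}}
We have extended missing level statistics for partial TIV from independent losses to arbitrary detection rules of finite range. At long range the rule enters the number variance and the rigidity only through $\Phi$ and the three numbers $\chi$, $A^2$ and $c_0$, uniformly from the GOE to the GUE. Finite resolution can reduce $A^2$ far below $\Phi^2$ and thereby imitate TIV, so these coefficients should not be constrained to their independent-loss values when resonances overlap. Nevertheless, under the hypotheses of Theorem~2, no such rule can make one pair $(\Phi,\xi)$ reproduce the full statistics of another.

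The results have the following limits. Theorem~2 is a uniqueness statement. It uses correlations of all orders and analytic continuation, and it gives no error bound for a finite data set. We have not decided whether the tail condition can be dropped. Our marks are independent of each other and of the levels. For resonance strengths this is the usual large-matrix description of the pure GOE and GUE, but in the transition it neglects correlations between eigenvectors~\cite{Adam}. Finally, all results are analytical, and we have not compared them with measurements or simulations.

\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).
\bibitem{PM} A. Pandey and M. L. Mehta, Commun. Math. Phys. \textbf{87}, 449 (1983).
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\bibitem{BGOS} O. Bohigas, M.-J. Giannoni, A. M. Ozorio de Almeida, and C. Schmit, Nonlinearity \textbf{8}, 203 (1995).
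\bibitem{Campbell} C. Campbell, arXiv:2611.29135.
\bibitem{BP} O. Bohigas and M. P. Pato, Phys. Lett. B \textbf{595}, 171 (2004); Phys. Rev. E \textbf{74}, 036212 (2006).
\bibitem{Molina} R. A. Molina, J. Retamosa, L. Mu\~noz, A. Rela\~no, and E. Faleiro, Phys. Lett. B \textbf{644}, 25 (2007).
\bibitem{Casal} I. Casal, L. Mu\~noz, and R. A. Molina, Eur. Phys. J. Plus \textbf{136}, 263 (2021).
\bibitem{BDS} M. Bia{\l}ous, B. Dietz, and L. Sirko, arXiv:2104.02572.
\bibitem{Law} M. {\L}awniczak, M. Bia{\l}ous, V. Yunko, S. Bauch, and L. Sirko, Phys. Rev. E \textbf{98}, 012206 (2018).
\bibitem{Review} A. Akhshani, O. Farooq, M. Bia{\l}ous, S. Bauch, M. {\L}awniczak, and L. Sirko, arXiv:2612.12875.
\bibitem{Matern} J. Teichmann, F. Ballani, and K. G. van den Boogaart, arXiv:1209.2566.
\bibitem{Collins} K. M. Collins, E. M. Schliep, A. E. Gelfand, T. M. Yack, C. W. Clark, and R. S. Schick, arXiv:2606.05374.
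\bibitem{Jancovici} B. Jancovici, J. Stat. Phys. \textbf{80}, 445 (1995).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981).
\bibitem{Riser} R. Riser, V. A. Osipov, and E. Kanzieper, Phys. Rev. Lett. \textbf{118}, 204101 (2017).
\bibitem{FW} P. J. Forrester and N. S. Witte, arXiv:2408.15571.
\bibitem{Adam} S. Adam, P. W. Brouwer, J. P. Sethna, and X. Waintal, arXiv:cond-mat/0203002.
\end{thebibliography}
\end{document}
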